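\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dyn}{dyn}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\vol}{vol}

\title[Dynamic monopolies in reversible bootstrap percolation]{Dynamic monopolies in reversible degree-proportional bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the reversible form of degree-proportional bootstrap percolation, in which a vertex is infected at a given step if and only if at least a $\rho$-proportion of its neighbours were infected at the previous step. An initial set which leads to the infection of the whole graph is a \emph{dynamic monopoly}.

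We prove that every connected graph on $n$ vertices has a dynamic monopoly of size at most $\max\{2,(3+o(1))\rho n\}$ as $\rho\to0$, and that the constant $3$ is optimal. To our knowledge no non-trivial bound in terms of $\rho$ and $n$ was known. The proof rests on a theorem about arbitrary monotone update rules: if each individual vertex is infected by a $p$-random set with probability at least $1-\delta$, then there is a dynamic monopoly of size $(1+O(\delta^{1/3}))pn$, whatever the dependencies between the vertices. We also extend the bound $2\rho n$ of Garbe, McDowell and Mycroft for the irreversible process to strongly connected digraphs.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\rho\in(0,1]$ and infect some vertices of a graph. At each later step, let a vertex be infected exactly when at least a $\rho$-proportion of its neighbours were infected one step earlier. Vertices may therefore recover, including those chosen at the start. We ask how many vertices must be chosen to ensure that eventually the whole graph is infected.

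Proportional thresholds go back to Granovetter~\cite{Gr78}. The process above is the best-response dynamics of a coordination game on a network, as studied by Morris~\cite{Mo00}. For $\rho=1/2$ it is a form of the repeated majority polling investigated by Peleg~\cite{Pe98} and Berger~\cite{Be01}. If recovery is forbidden then we obtain degree-proportional bootstrap percolation, which is much better understood. There any vertex which causes difficulty can be added to the initial set at a cost of one. In the reversible process such a vertex needs infected neighbours in order to stay infected, these need infected neighbours of their own, and so on.

We work in the following general setting. A \emph{rule} on a finite set $V$ is a map $F:2^V\to2^V$ such that $F(A)\subseteq F(B)$ whenever $A\subseteq B$. If $A$ is infected initially then $F^i(A)$ is infected at step $i$. We call $A$ a \emph{dynamic monopoly}, or \emph{dynamo}, if $F^i(A)=V$ for some $i\ge1$; the same then holds at all later steps. We call $A$ \emph{self-sustaining} if $A\subseteq F(A)$. In this case the sets $F^i(A)$ increase to a fixed point of $F$, which we denote by $[A]$. A \emph{monotone dynamo} is a self-sustaining dynamo. The process above is given by the rule
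\[F(A)=\{v\in V(G): |N(v)\cap A|\ge\rho d(v)\},\]
and we write $\dyn_\rho(G)$ and $\mon_\rho(G)$ for the smallest sizes of a dynamo and of a monotone dynamo for this rule. A dynamo for the irreversible rule $A\mapsto A\cup F(A)$ is a \emph{contagious set}, and the smallest size of one is denoted by $h_\rho(G)$. Thus
\[h_\rho(G)\le\dyn_\rho(G)\le\mon_\rho(G).\]

For the irreversible process on a connected graph of order $n$ with $h_\rho(G)>1$, Chang~\cite{Ch11} proved that $h_\rho(G)<5.83\rho n$, and Chang and Lyuu~\cite{ChLy15} reduced the constant to $4.92$. Garbe, McDowell and Mycroft~\cite{GMM} obtained the optimal bound
\begin{equation}\label{eq:GMM}
h_\rho(G)<2\rho n.
\end{equation}
Building on work of Gentner and Rautenbach~\cite{GeRa17}, they also showed that $2$ can be replaced by $1+\eps$ when $\rho$ is small and $G$ has girth at least five.

Much less is known for the reversible process. Chang~\cite{Ch10} showed that every connected graph satisfies
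\[\mon_\rho(G)\le2+\sum_{v:\,d(v)>1/\rho}\big(\lceil\rho d(v)\rceil+1\big).\]
This is effective for scale-free graphs, but exceeds $n$ as soon as a third of the vertices have degree above $1/\rho$. He also showed that $O(\rho n)$ vertices suffice when all degrees are $\Omega(\rho^{-1}\log(e/\rho))$. In Zehmakan's study~\cite{Ze19} of dynamos in general connected graphs, the upper bound listed for this process is $n$. Cycles attain it for $\rho>1/2$, and for $\rho\le1/2$ he notes that he knows no non-trivial upper bound on $\mon_\rho(G)$. The next observation shows that~\eqref{eq:GMM} does not survive recovery.

\begin{obs}\label{obs:tree}
For every $\rho\in(0,1]$ there are trees $G$ of arbitrarily large order $n$ with
\[\dyn_\rho(G)\ge\frac{3n}{\lfloor1/\rho\rfloor+2}\ge(3-6\rho)\rho n.\]
\end{obs}

\begin{proof}
Take disjoint stars with $\lfloor1/\rho\rfloor+1$ leaves each, select one leaf from every star, and join the selected leaves by a path. The centre $v$ of a star needs two infected neighbours. If $v$ is uninfected at step $i$, then all but at most one of its neighbours are uninfected at step $i+1$, so $v$ is uninfected at step $i+2$. Starting from a dynamo, $v$ must therefore be infected at both step $0$ and step $1$. So a dynamo contains three vertices of every star.
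\end{proof}

Our first main result shows that these trees are asymptotically the worst case.

\begin{thm}\label{thm:three}
For every $\eps>0$ there exists $\rho_0>0$ such that if $0<\rho<\rho_0$ then every connected graph $G$ of order $n$ satisfies
\[\mon_\rho(G)\le\max\{2,(3+\eps)\rho n\}.\]
\end{thm}

In particular $\mon_\rho(G)=O(\lceil\rho n\rceil)$ for all $\rho$, and the optimal asymptotic constant is the same for dynamos as for monotone dynamos.

Our second main result is a tool in the proof of Theorem~\ref{thm:three}, but it applies to every rule. It connects the two main lines of research on bootstrap percolation, namely random initial sets and smallest initial sets. For $p=(p_v)_{v\in V}$, let $V_p$ be the random set which contains each $v$ independently with probability $p_v$.

\begin{thm}\label{thm:general}
There is an absolute constant $C$ with the following property. Let $F$ be a rule on a finite set $V$, and let $p\in(0,1]^V$, $s\ge1$ and $\delta\in(0,1/4]$. If
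\[\Prob\big[v\in F^s(V_p)\big]\ge1-\delta\qquad\text{for every }v\in V,\]
then $F$ has a dynamo of size at most $(1+C\delta^{1/3})\sum_{v\in V}p_v$. If $s=1$ then the dynamo can be taken to be monotone.
\end{thm}

Here $\delta$ need not be small in terms of $|V|$, $p$ or $s$, and the state of a vertex may depend on any number of other vertices. So neither a union bound nor the Local Lemma applies, and $V_p$ itself may be exponentially unlikely to be a dynamo. The rule which infects everything when half of $V$ is infected, and nothing otherwise, shows that the leading constant $1$ is optimal.

We give two consequences. The first concerns the linear threshold model on a weighted directed network.

\begin{cor}\label{cor:weighted}
Let $\rho,\lambda\in(0,1]$, let $|V|=n$, and let $(w_{uv})_{u,v\in V}$ be weights in $[0,\lambda\rho]$ with $\sum_uw_{uv}=1$ for each $v$. Then the rule $F(A)=\{v:\sum_{u\in A}w_{uv}\ge\rho\}$ has a monotone dynamo of size at most $(1+O(\lambda^{1/5}))\rho n$.
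\end{cor}

For example, $O(\rho n)$ vertices suffice in every digraph of minimum in-degree at least $1/\rho$. The second consequence is a reversible counterpart of the girth theorem of~\cite{GMM}. By Observation~\ref{obs:tree} such a result needs an assumption on the degrees.

\begin{cor}\label{cor:girth}
If $\rho\le1/100$ and $G$ is a graph of order $n$ with no $4$-cycle and minimum degree greater than $1/\rho$, then $\dyn_\rho(G)\le(1+Ce^{-1/(150\rho)})\rho n$.
\end{cor}

Finally we return to the irreversible process, now on a digraph, where a vertex responds to its in-neighbours. Chang and Lyuu~\cite{ChLy15} proved that strongly connected digraphs have contagious sets of size $O(\lceil\rho n\rceil)$. We determine the best constant, by an argument which also gives a short proof of~\eqref{eq:GMM}.

\begin{thm}\label{thm:directed}
For every $\rho\in(0,1]$, every strongly connected digraph $D$ of order $n\ge2$ satisfies $h_\rho(D)=1$ or $h_\rho(D)<2\rho n$.
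\end{thm}

The proofs are given in Section~\ref{sec:proofs}. In Section~\ref{sec:remarks} we show that the constant in Theorem~\ref{thm:directed} is optimal even for arbitrarily large $n$, and discuss what remains open. For sets $X,Y$ of vertices of a graph we write $e(X)$ for the number of edges inside $X$, $e(X,Y)$ for the number of edges between $X$ and $Y$, and $\vol(X)=\sum_{v\in X}d(v)$.

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}

We give each vertex a random arrival time, chosen so that the vertices which arrive by time $1$ form a copy of $V_p$. Each vertex $v$ then selects a \emph{witness}, that is, a set which infects $v$ in one step. Vertices which arrive only slightly after time $1$, or earlier, may be used in a witness for free, and every other vertex costs its arrival time. Our dynamo consists of the early vertices, their witnesses, the witnesses of these witnesses, and so on. We define `early' so that the total cost halves with each generation.

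The use of a random order follows Ackerman, Ben-Zwi and Wolfovitz~\cite{ABW} and Reichman~\cite{Re12}. To bound the cost of a witness for an arbitrary rule we need the following inequality. It is in the style of Talagrand's inequalities with penalties~\cite{Ta95}, and we prove it by his method of induction on the coordinates.

\begin{lemma}\label{lem:penalty}
Let $\eta\in(0,1]$, $a=1+\eta$ and $\theta=\eta/24$. Let $p\in(0,1]^V$, and let $(\xi_u)_{u\in V}$ be independent with $\xi_u$ uniform on $[0,1/p_u]$. For a non-empty increasing family $\cF\subseteq2^V$ put $\mu=\Prob[V_p\in\cF]$ and
\[\ell=\min_{W\in\cF}\ \sum_{u\in W:\ \xi_u>a}\xi_u.\]
Then $\E[(1+\theta\ell)^2]\le\mu^{-2}$.
\end{lemma}

\begin{proof}
Let $g(\xi)=1$ for $\xi\le a$ and $g(\xi)=1+\theta\xi$ for $\xi>a$, and put $D(\cF)=\min_{W\in\cF}\prod_{u\in W}g(\xi_u)$. Since $D(\cF)\ge1+\theta\ell$, it suffices to show that $\E[D(\cF)^2]\le\mu^{-2}$. We use induction on $|V|$, the case $V=\emptyset$ being trivial.

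Fix $u\in V$ and write $q=p_u$ and $\xi=\xi_u$. Let $\cF_0$ and $\cF_1$ consist of the sets $W\subseteq V\sm\{u\}$ with $W\in\cF$ and with $W\cup\{u\}\in\cF$ respectively. Their measures satisfy $\mu_0\le\mu_1$ and $\mu=(1-q)\mu_0+q\mu_1$. Put $r=\mu_1/\mu_0\in[1,\infty]$. With the convention $D(\emptyset)=\infty$ we have $D(\cF)\le\min\{D(\cF_0),g(\xi)D(\cF_1)\}$, so the induction hypothesis gives
\[\E[D(\cF)^2\mid\xi]\le\mu_1^{-2}\min\{r,g(\xi)\}^2.\]
It remains to prove that
\begin{equation}\label{eq:onedim}
\E\big[\min\{r,g(\xi)\}^2\big]\le\Big(q+\frac{1-q}{r}\Big)^{-2}.
\end{equation}
This holds for $r=1$. The right side is non-decreasing in $r$ and the left side is constant for $r\ge g(1/q)$, so we may assume that $r=1+z$ with $0<z\le\theta/q$. After division by $r^2$ the right side of~\eqref{eq:onedim} becomes $(1+qz)^{-2}\ge1-2qz$, and the left side becomes $1-qI$, where
\[I=\int_0^{1/q}\max\Big\{0,\,1-\frac{g(y)^2}{r^2}\Big\}\,dy.\]
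So we need $I\ge2z$. Note that $1/q>a$, as $g(1/q)\ge r>1$. If $z\le\eta/2$ then the interval $[0,a]$ gives
\[I\ge a(1-r^{-2})\ge\frac{2az}{1+2z}\ge2z.\]
If $z>\eta/2$ then we use the interval $[0,z/(2\theta)]\subseteq[0,1/q]$. On it $g\le1+z/2$, so the integrand is at least $1-g/r\ge z/(2+2z)\ge\eta/6$. Hence $I\ge\eta z/(12\theta)=2z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $F^s$ is a rule, and every dynamo for $F^s$ is a dynamo for $F$, we may assume that $s=1$. Put $\eta=\delta^{1/3}$, and let $a$, $\theta$ and $(\xi_u)$ be as in Lemma~\ref{lem:penalty}.

If $p_v>1/2$, let $\cF_v$ be the family of all $W\subseteq V$ with $v\in F(W)$. If $p_v\le1/2$, let $\cF_v$ be the family of all such $W$ on the ground set $V\sm\{v\}$. In both cases $\cF_v$ is increasing and has measure at least $1-2\delta$. Let $\ell_v$ be the minimum in Lemma~\ref{lem:penalty} for $\cF_v$, and let $W_v\in\cF_v$ attain it. Then either $\ell_v=0$ or $\ell_v>a$. Moreover $\ell_v$ is independent of $\xi_v$ if $p_v\le1/2$, and
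\begin{equation}\label{eq:moment}
\E[\ell_v^2]\le\theta^{-2}\big((1-2\delta)^{-2}-1\big)\le12\delta/\theta^2.
\end{equation}
Define
\[M=\big\{v\in V:\xi_v\le\max\{a,2\ell_v\}\big\},\]
and let $A$ be the smallest set containing $M$ such that $W_v\subseteq A$ for every $v\in A$.

\begin{claim}
The set $A$ is a monotone dynamo, and $|A|\le\sum_{v\in M}(1+2\ell_v)$.
\end{claim}

\begin{proof}
For $v\in A$ we have $v\in F(W_v)\subseteq F(A)$, so $A$ is self-sustaining. Suppose that $[A]\ne V$, and choose $v\notin[A]$ with $\xi_v$ minimal. As $v\notin M$, every $u\in W_v$ satisfies $\xi_u\le\max\{a,\ell_v\}<\xi_v$. So $W_v\subseteq[A]$, whence $v\in F([A])=[A]$, a contradiction.

Now let $B=A\sm M$. Each $u\in B$ has $\xi_u>a$ and lies in $W_v$ for some $v\in A$, so $\xi_u$ is one of the summands of $\ell_v$. Also $\ell_u<\xi_u/2$ for $u\in B$. Therefore
\[\sum_{u\in B}\xi_u\le\sum_{v\in A}\ell_v\le\sum_{v\in M}\ell_v+\frac12\sum_{u\in B}\xi_u,\]
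and so $|B|\le\sum_{u\in B}\xi_u\le2\sum_{v\in M}\ell_v$.
\end{proof}

As $\ell_v=0$ or $\ell_v>a>1$, the claim gives
\[|A|\le\sum_{v\in V}\Big(\mathbf 1[\xi_v\le a]+3\ell_v\mathbf 1[\xi_v\le2\ell_v]\Big).\]
The first term has expectation at most $ap_v$. The second has expectation at most $6p_v\E[\ell_v^2]$: for $p_v\le1/2$ this follows by conditioning on $\ell_v$, and for $p_v>1/2$ it follows from $\ell_v\le\ell_v^2$. By~\eqref{eq:moment},
\[\E|A|\le\big(1+\eta+72\delta/\theta^2\big)\sum_vp_v\le\big(1+10^5\delta^{1/3}\big)\sum_vp_v,\]
so some outcome gives a monotone dynamo of the required size.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weighted}]
Put $\kappa=6\lambda^{1/5}$ and $p=(1+\kappa)\rho$. If $p\ge1$ then $V$ itself is small enough. Otherwise set $p_v=p$ for all $v$. The weight which $v$ receives from $V_p$ has mean $p$ and variance at most $p\lambda\rho$. By Chebyshev's inequality it is less than $\rho$ with probability at most $(1+\kappa)\lambda/\kappa^2\le\lambda^{3/5}/4$. Now apply Theorem~\ref{thm:general} with $s=1$.
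\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
Set $p_u=\rho$ for all $u$, and fix $v$. Greenberg and Mohri~\cite{GrMo14} proved that a binomial random variable with mean greater than $1$ is at least its mean with probability greater than $1/4$. So each $u\in N(v)$ has at least $\rho d(u)$ neighbours in $V_p\sm\{v\}$ with probability at least $1/4-\rho\ge1/5$. These events are independent, because the sets $N(u)\sm\{v\}$ are disjoint. If at least $d(v)/10$ of them occur then $v\in F^2(V_p)$. By Hoeffding's inequality this fails with probability at most $e^{-d(v)/50}\le e^{-1/(50\rho)}$. Now apply Theorem~\ref{thm:general} with $s=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

We give each vertex a budget of slightly more than $3\rho$. Most of it is released when the vertex is infected, and a small part is released gradually as its neighbours are infected. We show that, while uninfected vertices remain, they contain a self-sustaining set which releases more than its own size. Stars deal with the vertices of degree at most $1/\rho$, and Theorem~\ref{thm:general} deals with those of degree much larger than $1/\rho$. This leaves a subgraph in which all degrees have order $1/\rho$. If it has a dense part we use a small complete bipartite graph or a triangle, and if not we use a very sparse random set.

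Splitting the vertices at degree $1/\rho$, and sustaining a vertex by adding enough of its neighbours, are ideas of Chang~\cite{Ch10,Ch11}. Charging a seed to the vertices which it infects is a step in the proofs in~\cite{GMM,GeRa17}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may assume that $\eps\le1$, and it is enough to prove the bound with $2\eps$ in place of $\eps$. Put $c=3+\eps$, $\beta=\eps/100$ and $x=1/3-\beta$, and note that
\begin{equation}\label{eq:constants}
3/c\le1-25\beta\qquad\text{and}\qquad cx\ge1+20\beta.
\end{equation}
Fix an integer $L_0\ge2/\beta$ so large that $\delta:=4/(\beta^2L_0)$ satisfies $\delta\le1/4$ and $C\delta^{1/3}\le\beta$. Write $k=1/\rho$. All constants below, including those implicit in $O(\cdot)$ and $\Omega(\cdot)$, depend only on $\eps$, and we take $k$ to be large in terms of them.

The \emph{threshold} of $v$ is $t(v)=\lceil\rho d(v)\rceil$, so for an integer $j$ we have $t(v)>j$ if and only if $d(v)>jk$. Thresholds, the degrees $d(v)$ and volumes always refer to $G$. We may assume that $n\ge2$. We may also assume that some threshold is at least $2$, since otherwise the ends of any edge form a monotone dynamo.

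Among all self-sustaining sets, including the empty set, choose $A$ to minimise
\[\Phi(A)=|A|+\rho\sum_{v\notin[A]}\Big(c+\eps-\eps\,\frac{|N(v)\cap[A]|}{t(v)}\Big).\]
If $[A]=V(G)$ then $|A|=\Phi(A)\le\Phi(\emptyset)=(3+2\eps)\rho n$, as required. So suppose for a contradiction that $U=V(G)\sm[A]$ is non-empty. Every $v\in U$ satisfies
\begin{equation}\label{eq:outside}
|N(v)\sm U|\le t(v)-1<\rho d(v)\le\beta d(v).
\end{equation}
In particular every summand in $\Phi(A)$ is at least $c$. For a self-sustaining set $T\subseteq U$, the set $A\cup T$ is self-sustaining, and we write $I_T=[A\cup T]\cap U$. The inequality $\Phi(A\cup T)\ge\Phi(A)$ gives
\begin{equation}\label{eq:main}
|T|\ge c\rho|I_T|+\eps\rho\sum_{v\in U\sm I_T}\frac{|N(v)\cap I_T|}{t(v)}.
\end{equation}
Our aim is to find a set $T$ which violates~\eqref{eq:main}.

Define
\[Z=\{v\in U:t(v)=1\},\qquad X=U\sm Z,\qquad X_j=\{v\in X:t(v)>j\},\]
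and let $m=|X|$. If $X$ were empty then no edge would leave $U$, by~\eqref{eq:outside}. As $G$ is connected we would have $Z=V(G)$, which we have excluded. So $m>0$.

\begin{claim}\label{clm:stars}
Every $v\in X$ has at least $20\beta d(v)$ neighbours in $X$. Every $v\in X_{L_0}$ has at least $(1-x)d(v)$ neighbours in $X$.
\end{claim}

\begin{proof}
Let $t=t(v)$ and $z=|N(v)\cap Z|$. If $z\ge t$, then $v$ together with $t$ of its neighbours in $Z$ is a self-sustaining set which infects $N(v)\cap Z$, so $c\rho z\le t+1$ by~\eqref{eq:main}. The same inequality is trivial if $z<t$. As $d(v)>(t-1)k$, we obtain
\[z\le\frac{t+1}{c(t-1)}\,d(v).\]
This is at most $3d(v)/c$, and at most $(1+\beta)d(v)/c$ if $t>L_0$. Both statements now follow from~\eqref{eq:constants} and~\eqref{eq:outside}.
\end{proof}

We shall apply Theorem~\ref{thm:general} in the following form.

\begin{claim}\label{clm:sample}
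Let $W\subseteq U$ and $p\in(0,1]^W$. Suppose that every $v\in W$ satisfies
\[\mu_v:=\sum_{u\in N(v)\cap W}p_u\ge\max\{L_0,(1+\beta)\rho d(v)\}.\]
Then $(1+\beta)\sum_{u\in W}p_u\ge c\rho|W|$.
\end{claim}

\begin{proof}
The number of neighbours of $v$ in $W_p$ has mean $\mu_v$ and variance at most $\mu_v$. Since $\mu_v-\rho d(v)\ge\beta\mu_v/2$, it is less than $\rho d(v)$ with probability at most $4/(\beta^2\mu_v)\le\delta$. Apply Theorem~\ref{thm:general} to the rule $S\mapsto F(S)\cap W$ on $W$. We obtain a self-sustaining set $T\subseteq W$ with $W\subseteq I_T$ and $|T|\le(1+\beta)\sum p_u$. Now use~\eqref{eq:main}.
\end{proof}

The next two claims show that few edges meet vertices of large threshold.

\begin{claim}\label{clm:high}
Every $H\subseteq X_{L_0}$ satisfies $e(H)\le x\vol(H)$. Moreover $\vol(X)\le Kkm$, where $K=L_0/\beta$.
\end{claim}

\begin{proof}
Suppose that $H\subseteq X_{L_0}$ is minimal with $e(H)>x\vol(H)$. Then $H$ is non-empty, and each $v\in H$ has more than $xd(v)$ neighbours in $H$. Claim~\ref{clm:sample} applies with $W=H$ and $p_u=(1+\beta)\rho/x$. It gives $(1+\beta)^2\ge cx$, contrary to~\eqref{eq:constants}.

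For $H=X_{L_0}$, the first statement and Claim~\ref{clm:stars} give
\[L_0km\ge\vol(X\sm H)\ge e(H,X\sm H)\ge(1-x)\vol(H)-2e(H)\ge3\beta\vol(H).\]
Hence $\vol(X)\le(1+1/(3\beta))L_0km\le Kkm$.
\end{proof}

\begin{claim}\label{clm:bounded}
Let $\gamma=\beta^3/4$. There is an integer $L$, depending only on $\eps$, such that $\vol(X_L)\le\gamma km$.
\end{claim}

\begin{proof}
Define
\[\zeta=\beta\gamma/K,\qquad B=L_0/\zeta,\qquad R=\lceil BK/(\beta^2\gamma)\rceil,\qquad L_j=L_0R^j,\]
and let $L=L_J$ with $J=\lceil1/\zeta\rceil$. By Claim~\ref{clm:high} there is some $j$ with $0\le j<J$ and
\begin{equation}\label{eq:gap}
\vol(X_{L_j}\sm X_{L_{j+1}})\le\beta\gamma km.
\end{equation}
Let $H=X_{L_{j+1}}$ and $Y=X\sm H$. If the claim fails then $\vol(H)>\gamma km$.

Starting from $X$, repeatedly delete a vertex $v\in H$ with fewer than $xd(v)$ remaining neighbours, or a vertex $v\in Y$ with fewer than $\zeta d(v)$ remaining neighbours in $H$. Let $H'\subseteq H$ and $Y'\subseteq Y$ be the sets left at the end. We count the edges of $G[X]$ which meet $H$. By Claims~\ref{clm:stars} and~\ref{clm:high} there are initially at least $(1-2x)\vol(H)$ of them. Deletions from $H$ destroy at most $x\vol(H\sm H')$, and deletions from $Y$ destroy at most $\zeta\vol(X)\le\beta\vol(H)$. At most $x\vol(H')$ of the survivors lie inside $H'$. Therefore
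\[e(H',Y')\ge(1-3x-\beta)\vol(H)=2\beta\vol(H)>2\beta\gamma km.\]
By~\eqref{eq:gap}, more than $\beta\gamma km$ of these edges end at vertices of $Y'$ of degree at most $L_jk$. So $|Y'|>\beta\gamma m/L_j$. On the other hand $|H'|\le\vol(X)/(L_{j+1}k)\le Km/(RL_j)$. By the choice of $R$ it follows that $B|H'|\le\beta|Y'|$.

Let $W=H'\cup Y'$. Put $p_u=B\rho$ for $u\in H'$ and $p_u=(1+\beta)\rho/x$ for $u\in Y'$, noting that the former value is the larger. For $v\in H'$ we have $\mu_v\ge(1+\beta)\rho d(v)>L_0$. For $v\in Y'$ we have $\mu_v\ge B\rho\zeta d(v)=L_0\rho d(v)$, and $\rho d(v)>1$. So Claim~\ref{clm:sample} applies, and gives
\[c|Y'|\le(1+\beta)\Big(\frac{1+\beta}{x}+\beta\Big)|Y'|.\]
Thus $cx\le(1+\beta)(1+2\beta)$, contrary to~\eqref{eq:constants}.
\end{proof}

We now pass to a subgraph which is insulated from $X_L$. Let $H_0=X_L$, and for $i=0,1$ let
\[H_{i+1}=H_i\cup\{v\in X:|N(v)\cap H_i|>\beta d(v)\}.\]
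Then $\vol(H_{i+1})\le2\vol(H_i)/\beta$, so $\vol(H_2)\le\beta km$. Claim~\ref{clm:stars} gives $e(X)\ge10\beta km$, and hence $e(X\sm H_2)\ge9\beta km$. Take a bipartite subgraph with at least half of these edges, and keep only the edges with the most common pair of thresholds on the two sides. At least $\alpha km$ edges remain, where $\alpha=\beta/L^2$. Repeatedly delete vertices of degree less than $\alpha k$ in this subgraph. We obtain a non-empty bipartite graph $\Gamma\subseteq G[X\sm H_2]$ of minimum degree at least $\alpha k$ and maximum degree at most $Lk$. We name its vertex classes $P$ and $Q$ so that their common thresholds satisfy $2\le t_P\le t_Q\le L$.

Put $\nu=1/(4L)$. By Poisson approximation there is a constant $q>0$ such that $\Prob[\mathrm{Bin}(\lceil\alpha k\rceil,\nu\rho)\ge L]\ge q$ for all large $k$. Let $\sigma=(q\alpha)^2/100$.

\begin{claim}\label{clm:dense}
If $P'\subseteq P$ and $Q'\subseteq Q$ each have size at most $Lk$, then $e_\Gamma(P',Q')\le\sigma k^2$.
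\end{claim}

\begin{proof}
Suppose not. Then at least $\sigma k/(2L)$ vertices of $Q'$ have at least $\sigma k/(2L)$ neighbours in $P'$. Each of them is adjacent to all of a uniformly random $t_Q$-subset of $P'$ with probability $\Omega(1)$. So some $t_Q$-subset $S\subseteq P'$ has a set $Y\subseteq Q'$ of $\Omega(k)$ common neighbours. Let $T$ consist of $S$ and $t_P$ vertices of $Y$. Then $T$ is self-sustaining, $|T|\le2t_Q$, and $I:=I_T$ contains $Y$.

All vertices of $U\sm H_0$ have threshold at most $L$, so by~\eqref{eq:main} at most $2L^2k/\eps$ edges join $I$ to $U\sm(I\cup H_0)$. Call a vertex of $I$ \emph{leaky} if it lies in more than $\beta k$ of these edges. There are $O(1)$ leaky vertices. By~\eqref{eq:outside} and the definition of $H_1$,
\begin{equation}\label{eq:inside}
|N(v)\cap I|\ge(1-3\beta)d(v)\qquad\text{for every non-leaky }v\in(I\cap X)\sm H_1.
\end{equation}
Choose a non-leaky vertex $y\in Y$. By~\eqref{eq:main}, \eqref{eq:inside} and~\eqref{eq:constants},
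\[2t_Q\ge|T|\ge c\rho|I|\ge c(1-3\beta)(t_Q-1)>3(t_Q-1).\]
Hence $t_P=t_Q=2$ and $|I|<4k/3$.

Let $N$ be the set of non-leaky neighbours of $y$ in $I\sm H_1$. Since $y\notin H_2$,
\[|N|\ge(1-4\beta)d(y)-O(1)\ge(1-5\beta)d(y)>0.95k.\]
By~\eqref{eq:inside}, each $v\in N\cap X$ has degree less than $2k$, and so has threshold $2$. Also by~\eqref{eq:inside}, such a vertex is adjacent to all but at most $0.37k$ vertices of $I$. By Claim~\ref{clm:stars} there is a vertex $u\in N\cap X$. The set $N'=N\cap N(u)$ then has more than $0.58k$ elements; choose $w\in N'$.

The triangle $\{y,u,w\}$ is self-sustaining. It infects $N\cap Z$, whose vertices are adjacent to $y$, and $N'$, whose vertices are adjacent to $y$ and $u$. Every vertex of $N\cap X$ is adjacent to $y$ and to some vertex of $N'$, so the triangle infects all of $N$. Now~\eqref{eq:main} gives $3\ge c\rho|N|>c(1-5\beta)$, contrary to~\eqref{eq:constants}.
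\end{proof}

To finish, let $S$ contain each vertex of $P$ independently with probability $\nu\rho$, and let $Y$ be the set of $y\in Q$ with $|N_\Gamma(y)\cap S|\ge t_Q$. Each vertex of $Q$ lies in $Y$ with probability at least $q$.

For $y,y'\in Q$, the events $y\in Y$ and $y'\in Y$ are conditionally independent given $S\cap N_\Gamma(y)\cap N_\Gamma(y')$. So their covariance equals that of the two conditional probabilities. Each of these lies in $[0,1]$ and takes a fixed value unless $S$ meets $N_\Gamma(y)\cap N_\Gamma(y')$, so each has variance at most $\nu\rho|N_\Gamma(y)\cap N_\Gamma(y')|$. By the Cauchy--Schwarz inequality the same bound holds for the covariance. Thus for $v\in P$ the random variable $|N_\Gamma(v)\cap Y|$ has mean at least $q\alpha k$ and, by Claim~\ref{clm:dense}, variance at most
\[\nu\rho\sum_{y\in N_\Gamma(v)}e_\Gamma\big(N_\Gamma(y),N_\Gamma(v)\big)\le\nu\rho\cdot Lk\cdot\sigma k^2\le\sigma k^2.\]
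It is therefore less than $q\alpha k/2$ with probability at most $1/25$. By two applications of Markov's inequality we can fix $S$ so that $|S|\le2\nu\rho|P|$ and at least $3|P|/4$ vertices of $P$ have at least $q\alpha k/2$ neighbours in $Y$.

While some vertex of $S$ has fewer than $t_P$ remaining $\Gamma$-neighbours in $Y$, delete it from $S$ and delete these neighbours from $Y$. Let $S'$ and $Y'$ be the sets left at the end. A vertex of $Y'$ has lost none of its $\Gamma$-neighbours in $S$, so it has at least $t_Q$ neighbours in $S'$. Let $T$ consist of $S'$ together with $t_P$ neighbours in $Y'$ of each vertex of $S'$. Then $T$ is self-sustaining, $Y'\subseteq I_T$, and
\[|T|\le(L+1)|S|\le\rho|P|.\]
Since $|Y\sm Y'|\le L|S|$, at most $L^2k|S|\le L|P|/2$ edges meet $Y\sm Y'$. So at most $|P|/4$ vertices of $P$ have $2L$ or more neighbours in $Y\sm Y'$. As $q\alpha k/2\ge3L$, at least $|P|/2$ vertices of $P$ have at least $L$ neighbours in $Y'$, and these vertices lie in $I_T$. Hence $c\rho|I_T|>\rho|P|\ge|T|$. This contradicts~\eqref{eq:main}, and the theorem follows.
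\end{proof}

\subsection{Proof of Theorem~\ref{thm:directed}}

We modify the random order argument of~\cite{ABW} so that a vertex of small degree is judged by the neighbourhood of another vertex.

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Write $d^-(v)$ for the in-degree of $v$, and put $t(v)=\lceil\rho d^-(v)\rceil$. If every threshold equals $1$ then any single vertex is contagious. Otherwise, for each vertex $v$ choose a vertex $v^*$ with $t(v^*)\ge2$ whose distance to $v$ is as small as possible (so $v^*=v$ if $t(v)\ge2$). All vertices after $v^*$ on a shortest path from $v^*$ to $v$ have threshold $1$. So $v$ is eventually infected whenever $v^*$ is.

Order the vertices uniformly at random, and let $A$ be the set of vertices $v$ which are preceded by fewer than $t(v^*)$ in-neighbours of $v^*$. If $A$ is not contagious, let $v$ be the first vertex which is never infected. Then $v\notin A$, so at least $t(v^*)$ in-neighbours of $v^*$ are eventually infected. Hence so are $v^*$ and $v$, a contradiction. Finally, since $\rho d^-(v^*)>1$,
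\[\Prob[v\in A]\le\frac{t(v^*)}{d^-(v^*)}<\rho+\frac1{d^-(v^*)}<2\rho.\]
So $\E|A|<2\rho n$.
\end{proof}

\section{Further Remarks}\label{sec:remarks}

The graphs used in~\cite{GMM} to show that~\eqref{eq:GMM} is sharp have about $1/\rho$ vertices, and it is asked there whether the constant drops to $1+\eps$ for small $\rho$ and large $n$. For digraphs it does not drop at all.

\begin{prop}
For every $\rho\le1/2$ there are strongly connected digraphs $D$ of arbitrarily large order $n$ with $h_\rho(D)\ge(2-O(\sqrt\rho))\rho n$.
\end{prop}

\begin{proof}
Let $k=\lfloor1/\rho\rfloor$ and $s=\lceil\sqrt k\rceil$. Take a complete digraph on a set $Q$ of $k+s$ vertices. Since $s(s+1)\ge k+s$, there are $k$-subsets $Q_1,\dots,Q_{s+1}$ of $Q$ with empty intersection. Add a directed path $u_1\cdots u_{s+1}$, all arcs from $Q_i$ to $u_i$ for each $i$, and one arc from $u_{s+1}$ to $Q$. Call the result a \emph{block}. Form $D$ by arranging at least two blocks cyclically and adding one arc from the set $Q$ of each block to the vertex $u_1$ of the next. Then $D$ is strongly connected. Every in-degree exceeds $k$, so every threshold is at least $2$.

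If each vertex of a non-empty set $W$ has at most one in-neighbour outside $W$, then every contagious set meets $W$. This applies to $W=Q$, so a contagious set contains some $v\in Q$. If $v\notin Q_i$, then it also applies to $W=(Q\sm\{v\})\cup\{u_i,\dots,u_{s+1}\}$. So a contagious set contains two vertices of each block, and $h_\rho(D)\ge2n/(k+2s+1)$.
\end{proof}

We have not determined the best constant for the reversible process on digraphs of minimum in-degree at least $1/\rho$, for which Corollary~\ref{cor:weighted} gives the correct order of magnitude. Exact results here may be difficult. If every in-degree of a strongly connected digraph equals $d=1/\rho$, then a smallest monotone dynamo is a shortest directed cycle. The assertion that it has size at most $\lceil\rho n\rceil$ is the conjecture of Caccetta and H\"aggkvist~\cite{CaHa78}; the bound $2\rho n$ in this case is due to Chv\'atal and Szemer\'edi~\cite{ChSz83}.

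For graphs, Theorem~\ref{thm:three} identifies the constant only in the limit $\rho\to0$, and our value of $\rho_0$ is very small. We know of no example which needs either the error term or the restriction on $\rho$.

\begin{qu}
Does every connected graph $G$ of order $n$ satisfy $\mon_\rho(G)\le\max\{2,3\rho n\}$ for every $\rho\in(0,1]$?
\end{qu}

\begin{thebibliography}{99}

\bibitem{ABW} E.~Ackerman, O.~Ben-Zwi and G.~Wolfovitz, Combinatorial model and bounds for target set selection, \emph{Theoret. Comput. Sci.} 411 (2010), 4017--4022.

\bibitem{Be01} E.~Berger, Dynamic monopolies of constant size, \emph{J. Combin. Theory Ser. B} 83 (2001), 191--200.

\bibitem{CaHa78} L.~Caccetta and R.~H\"aggkvist, On minimal digraphs with given girth, \emph{Congr. Numer.} 21 (1978), 181--187.

\bibitem{Ch10} C.-L.~Chang, On reversible cascades in scale-free and Erd\H{o}s--R\'enyi random graphs, arXiv:1011.0653.

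\bibitem{Ch11} C.-L.~Chang, Triggering cascades on undirected connected graphs, \emph{Inform. Process. Lett.} 111 (2011), 973--978.

\bibitem{ChLy15} C.-L.~Chang and Y.-D.~Lyuu, Triggering cascades on strongly connected directed graphs, \emph{Theoret. Comput. Sci.} 593 (2015), 62--69.

\bibitem{ChSz83} V.~Chv\'atal and E.~Szemer\'edi, Short cycles in directed graphs, \emph{J. Combin. Theory Ser. B} 35 (1983), 323--327.

\bibitem{GMM} F.~Garbe, A.~McDowell and R.~Mycroft, Contagious sets in a degree-proportional bootstrap percolation process, \emph{Random Structures Algorithms} 53 (2018), 638--651.

\bibitem{GeRa17} M.~Gentner and D.~Rautenbach, Dynamic monopolies for degree proportional thresholds in connected graphs of girth at least five and trees, \emph{Theoret. Comput. Sci.} 667 (2017), 93--100.

\bibitem{Gr78} M.~Granovetter, Threshold models of collective behavior, \emph{Amer. J. Sociol.} 83 (1978), 1420--1443.

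\bibitem{GrMo14} S.~Greenberg and M.~Mohri, Tight lower bound on the probability of a binomial exceeding its expectation, \emph{Statist. Probab. Lett.} 86 (2014), 91--98.

\bibitem{Mo00} S.~Morris, Contagion, \emph{Rev. Econom. Stud.} 67 (2000), 57--78.

\bibitem{Pe98} D.~Peleg, Size bounds for dynamic monopolies, \emph{Discrete Appl. Math.} 86 (1998), 263--273.

\bibitem{Re12} D.~Reichman, New bounds for contagious sets, \emph{Discrete Math.} 312 (2012), 1812--1814.

\bibitem{Ta95} M.~Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81 (1995), 73--205.

\bibitem{Ze19} A.~N.~Zehmakan, Tight bounds on the minimum size of a dynamic monopoly, arXiv:1901.05917.

\end{thebibliography}

\end{document}
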